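\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sv}{\langle\sigma v\rangle}
\newcommand{\sveq}{\langle\sigma v\rangle_{\rm eq}}
\newcommand{\cms}{{\rm cm}^3\,{\rm s}^{-1}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\Large\bf Frozen-in Two Component Dark Matter for the Fermi-LAT $\gamma$-ray Excess from Resonant Absorption of a keV Scalar}\\
\vspace{1cm}
{\bf ABSTRACT}
\end{center}
Biswas, Majumdar and Roy attributed the Galactic Centre $\gamma$-ray excess and the 3.55 keV line to the decays of two frozen-in scalars. The decay rate they need for the excess is now excluded by the isotropic $\gamma$-ray background. We show that pure freeze-in can nevertheless give the excess, and with the profile of an annihilation signal. We first derive a sharp bound on the Galactic rate of any two body reaction of frozen-in particles into Standard Model states, valid for every energy dependence of the cross section. A single component falls short of the excess by seven orders of magnitude, and two components need a mass ratio above 300. We then construct a model in which an 80 GeV scalar $\chi_2$ resonantly absorbs a 7.1 keV scalar $\chi_3$ and becomes an unstable partner, which decays mainly to ${\rm b}\bar{\rm b}$. All dimensionless couplings of the new fields are below $10^{-9}$. The Galactic signal is that of 40 GeV dark matter annihilating with $\sv=1.4\times10^{-26}\,\cms$. The spontaneous decay rate is 1700 times smaller than in the earlier model. Relative to ordinary annihilation, typical dwarf galaxies and rich clusters are fainter by a factor of 30 or more, and small substructure gives no boost. The resonance requires one mass relation to hold to a part in $10^6$. An X-ray line at 3.55 keV is retained with adjustable strength, but it remains subject to the existing X-ray limits.
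\newpage

\section{Introduction}
\label{intro}
Dark Matter (DM) need never have been in thermal equilibrium. If it couples very weakly to the Standard Model (SM), rare reactions in the early plasma can build up the observed abundance. This is the freeze-in mechanism \cite{freezein}. It accounts easily for the null results of direct searches, but it usually leaves no observable annihilation signal either.

One possible signal of DM is the excess of GeV photons seen by Fermi-LAT around the Galactic Centre (GC) \cite{gce}. Unresolved pulsars remain an alternative explanation. The excess is well described by DM of mass near 40 GeV annihilating into ${\rm b}\bar{\rm b}$ with $\sv\simeq(1\text{--}2)\times10^{-26}\,\cms$, in a halo of density $\rho\propto r^{-\gamma}$ with $\gamma\simeq1.2$--$1.3$ \cite{gce,DiMauro}. Biswas, Majumdar and Roy \cite{BMR} proposed a nonthermal origin for both this excess and the reported 3.55 keV line \cite{line}. Their model has two frozen-in scalars. The heavier one, of mass 50--80 GeV, decays to ${\rm b}\bar{\rm b}$. The lighter one, of mass 7.1 keV, decays to two photons as in Ref.~\cite{Babu}.

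That explanation of the excess is no longer tenable. Its best fit decay rate, weighted by the DM fraction, is $4.15\times10^{-27}\,{\rm s}^{-1}$, or $2.54\times10^{-27}\,{\rm s}^{-1}$ for a steeper halo. The isotropic $\gamma$-ray background requires lifetimes above $(1\text{--}5)\times10^{28}$ s \cite{Blanco}. For a component with DM fraction $\xi$ this means
\be
\xi\,\Gamma\lesssim(0.2\text{--}1)\times10^{-28}\ {\rm s}^{-1}.
\label{igrb}
\ee
Moreover, the emission from decays follows $\rho$, while the excess follows $\rho^2$.

Velocity independent annihilation, used in other joint explanations of the two signals \cite{joint}, is also under pressure. A recent analysis of 30 dwarf galaxies gives $\sv<9.2\times10^{-27}\,\cms$ at 40 GeV and excludes the 68\% region of its own ${\rm b}\bar{\rm b}$ fit to the excess \cite{Kim}, although such limits depend on the dwarf halo models \cite{Raman}. Limits from the isotropic background and from clusters are stronger still if prompt cusps survive \cite{cusps}. The dwarf limits can be avoided by $p$-wave annihilation \cite{pwave} or by coannihilation after upscattering \cite{dsphobic}, but neither suppresses the rate in clusters. Murayama \cite{Murayama} used a resonance at Milky Way velocities to hide the annihilation of a thermal relic from dwarfs. Frozen-in DM can give annihilation signals if it has sizeable couplings inside a hidden sector \cite{Heikinheimo,Chatterjee}. For example, the GC benchmark of Ref.~\cite{Chatterjee} has a dark coupling of 0.09, and its abundance is set by dark freeze-out.

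In this work we ask whether the excess can arise, with the right profile, when all couplings are feeble and the abundance comes from freeze-in alone. We know of no earlier model which achieves this. We first show that detailed balance bounds the Galactic signal by the inverse fourth power of the reduced mass of the reacting pair. A spectrum with one heavy and one very light component, which was a choice in Ref.~\cite{BMR}, is thus necessary for two body reactions into SM states. Crossing symmetry then allows the heavy component to decay, and a narrow resonance is what keeps this decay slow enough.

We realise both features by adding one real field to the model of Ref.~\cite{BMR}. We borrow the selection of velocities by a resonance from Ref.~\cite{Murayama}. The idea of a partner state a few keV above the DM comes from exciting dark matter \cite{XDM}, and absorption of light DM at the GC has been studied with nuclei as targets \cite{Boddy}. The new ingredient here is the absorption of one DM component by the other. Since the number density of the light component is large and the collision energy is only a few meV, a coupling of order $10^{-16}$ suffices.

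Section~\ref{model} defines the model and Section~\ref{relic} gives the relic densities. The general bound is derived in Section~\ref{bound}, and the spontaneous decay of $\chi_2$ is treated in Section~\ref{decay}. Section~\ref{gc} contains the GC signal, Section~\ref{other} the remaining constraints and Section~\ref{xray} the X-ray line. We conclude in Section~\ref{conclusion}. Technical details are collected in the Appendix. All calculations are analytic, and we rely on published fits to the $\gamma$-ray data.

\section{The Model}
\label{model}
We add to the SM three real singlets $S_2$, $X$ and $S_3$. The first two may be viewed as the two parts of one complex field. Let $H$ be the Higgs doublet and $\Phi=H^\dagger H-v_h^2/2$, with $v_h=246$ GeV. The potential is
\begin{eqnarray}
V&=&\kappa_1\Phi^2+\frac{M^2}{2}S_2^2+\frac{(M+\delta)^2}{2}X^2+\frac{m^2}{2}S_3^2
+\frac{\kappa_2}{4}(S_2^2+X^2)^2+\frac{\kappa_3}{4}S_3^4\nonumber\\
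&&+\,\Phi\left[\lambda_{12}(S_2^2+X^2)+\lambda_{13}S_3^2+AX\right]+yM\,XS_2S_3\,.
\label{V}
\end{eqnarray}
The quartic terms respect O(2) rotations of $(S_2,X)$ and the reflection $S_3\to-S_3$. The parameters $\delta$, $A$ and $yM$ break these symmetries softly, so their smallness is technically natural. What remains is a $\mathbb Z_2$ under which $S_2$ and $S_3$ are odd. In Appendix~\ref{a1} we show that no singlet has a vacuum expectation value. The $\mathbb Z_2$ is therefore unbroken, and the domain walls of Ref.~\cite{BMR} do not arise.

The quanta of $S_2$ and $S_3$ are the DM components $\chi_2$ and $\chi_3$. We denote their physical masses by $M$ and $m$, and their shares of the DM density by $\xi_2$ and $\xi_3$. The even field $X$, of mass $M_X=M+\delta$, mixes with the Higgs boson $h$. At invariant mass $\sqrt s$ its width into SM particles is
\be
\Gamma_X(s)=\left(\frac{Av_h}{m_h^2-s}\right)^2\Gamma_h(\sqrt s)\,,
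\label{GX}
\ee
where $\Gamma_h(\sqrt s)$ is the width of an SM Higgs boson of that mass. We write $\Gamma_X=\Gamma_X(M_X^2)=\theta^2\Gamma_h(M_X)$. At 80 GeV one has $\Gamma_h\simeq2.0$ MeV, and about 80\% of the decays are to ${\rm b}\bar{\rm b}$ \cite{HXS}.

We take $\delta$ slightly larger than $m$ and define
\be
E_R=\delta-m=\tfrac12mv_R^2\,.
\ee
The reaction $\chi_2\chi_3\to X\to{\rm SM}$ is then resonant at the relative speed $v_R$. Table~\ref{bench} lists our benchmark, whose values are explained in the following sections.

\begin{table}[h!]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$M$&$m$&$v_R$&$E_R$&$\Gamma_X$&$(\xi_2,\xi_3)$\\
\hline
80 GeV&7.1 keV&400 km/s&6.3 meV&$100\ {\rm s}^{-1}$&$(0.9,\,0.1)$\\
\hline\hline
$\lambda_{12}$&$\lambda_{13}$&$y$&$\theta$&$A$&$\kappa_2,\ \kappa_3$\\
\hline
$1.2\times10^{-11}$&$8.3\times10^{-10}$&$5.4\times10^{-16}$&$1.8\times10^{-10}$&6.8 eV&$10^{-16}$\\
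\hline
\end{tabular}
\caption{Benchmark parameters.}
\label{bench}
\end{table}

Since $E_R/m\simeq9\times10^{-7}$, the near equality of $\delta$ and $m$ is a tuning, and we offer no symmetry reason for it. As in Ref.~\cite{BMR}, $m^2$ is also much smaller than the portal contribution $\lambda_{13}v_h^2$.

\section{Relic Density Calculation}
\label{relic}
We work with the usual assumptions of freeze-in. The Universe is radiation dominated and expands adiabatically from a temperature well above the masses. We use Maxwell--Boltzmann statistics and vacuum cross sections, and the DM particles survive once they are made. The entropy density is $s_e=2\pi^2gT^3/45$ and the Hubble rate is ${\cal H}=1.66\sqrt g\,T^2/M_{pl}$. The measured abundance $\Omega_{\rm DM}h^2=0.12$ \cite{Planck} corresponds to
\be
\varepsilon_0\equiv\rho_{\rm DM}/s_e=4.36\times10^{-10}\ {\rm GeV}.
\ee

Let $\sigma$ be the cross section for two spinless particles $a$ and $b$ to turn into SM states, and let $p$ be their centre of mass momentum. By detailed balance, the plasma makes $ab$ pairs at the rate per unit volume \cite{Gondolo}
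\be
\gamma_{ab}=\frac{1}{1+\delta_{ab}}\,\frac{T}{8\pi^4}\int ds\,p^2\sqrt s\,\sigma\,K_1(\sqrt s/T)\,.
\ee
The number of pairs per unit entropy is $Y_{ab}=\int dT\,\gamma_{ab}/(s_e{\cal H}T)$. For constant $g$, the integral $\int_0^\infty z^3K_1(z)dz=3\pi/2$ gives
\be
Y_{ab}=\frac{c\,M_{pl}}{2\pi^2(1+\delta_{ab})}\int\frac{d\sqrt s}{s}\,p^2\sigma\,,\qquad
c=\frac{135}{8\pi^3(1.66)\,g^{3/2}}\,.
\label{yield}
\ee
We take $g=106.75$, so that $cM_{pl}=3.63\times10^{15}$ GeV.

The heavy component is made in collisions, since $2M>m_h$. If electroweak masses are neglected, $\sigma(\chi_2\chi_2\to HH^\dagger)=\lambda_{12}^2/(2\pi s\beta)$ with $\beta=\sqrt{1-4M^2/s}$. Using $p^2=s\beta^2/4$ and $\int_{2M}^\infty\beta\,d\sqrt s/s=\pi/(8M)$, we find
\be
Y_{\chi_2}=2Y_{22}=\frac{cM_{pl}\lambda_{12}^2}{128\pi^2M}\,,\qquad
\xi_2=\frac{MY_{\chi_2}}{\varepsilon_0}\simeq\left(\frac{\lambda_{12}}{1.23\times10^{-11}}\right)^2 .
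\ee
The light component comes mainly from $h\to\chi_3\chi_3$, whose width is $\lambda_{13}^2v_h^2/(8\pi m_h)$. The standard yield from decays \cite{freezein} is
\be
Y_{\chi_3}=\frac{2cM_{pl}}{m_h^2}\,\frac{\lambda_{13}^2v_h^2}{8\pi m_h}\,,\qquad
\xi_3\simeq\left(\frac{\lambda_{13}}{2.6\times10^{-9}}\right)^2\frac{m}{7.1\ {\rm keV}}\,.
\ee
Both couplings agree with the ranges found numerically in Ref.~\cite{BMR}. The neglected masses and thermal effects can change the coefficients by factors of order one. This only rescales $\lambda_{12}$ and $\lambda_{13}$, which enter the $\gamma$-ray signals solely through $\xi_2$ and $\xi_3$.

The partner $X$ is also produced, and it decays with a lifetime of 0.01 s. By $t=0.5$ s its number has dropped by $e^{-50}$, so nucleosynthesis is unaffected \cite{BBN}. A production rate of order $\theta^2T$ at $T\sim100$ GeV gives the estimate $Y_X\lesssim10^{-6}$, for which the entropy release is at most about one per cent. Its width into DM is
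\be
\Gamma_{\rm in}\equiv\Gamma(X\to\chi_2\chi_3)=\frac{y^2mv_R}{8\pi}=1.7\times10^{-16}\ {\rm s}^{-1}.
\label{Gin}
\ee
The branching ratio is thus $2\times10^{-18}$. Even an equilibrium population of $X$ would add less than $10^{-20}$ to $Y_{\chi_2}\simeq5\times10^{-12}$.

The component $\chi_3$ is warm. Its late time occupation number is \cite{Heeck}
\be
f_3=Nq^{-1/2}e^{-q}\,,\qquad q=\frac{p}{0.332\,T}\,,\qquad N=4.3\times10^{-3}\,\frac{\xi_3}{0.1}\,,
\label{f3}
\ee
where $0.332=(3.91/106.75)^{1/3}$ and $N$ is fixed by $Y_{\chi_3}$. The mean speed, $0.12\,T/{\rm keV}$, is less than half that of a 1 keV thermal relic. Even for such a relic, the Lyman-$\alpha$ forest allows a warm fraction of 0.16 \cite{Lya} and satellite counts allow about 0.45 \cite{Tan}. We therefore choose $\xi_3=0.1$.

\section{Bound on the Galactic signal of frozen-in dark matter}
\label{bound}
This section does not depend on the model. Let $a$ and $b$ be any DM particles which react to give SM states. Let $M_t=m_a+m_b$ be their total mass, $\mu=m_am_b/M_t$ their reduced mass, and $\xi_a$, $\xi_b$ their shares of the local density $\rho$. The reaction rate per unit volume is $R=n_an_b\sv/(1+\delta_{ab})$. To compare with the usual fits we define $\sveq$ by
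\be
R=\frac12\left(\frac{\rho}{M_t/2}\right)^2\sveq\,.
\label{eq}
\ee
A single self-conjugate species of mass $M_t/2$, annihilating into the same states with cross section $\sveq$, would give exactly the same emission. As a representative fit to the excess we use
\be
M_t=80\ {\rm GeV}\,,\qquad\sveq=1.4\times10^{-26}\,\cms=1.2\times10^{-9}\ {\rm GeV}^{-2}.
\label{target}
\ee

Put $E=\sqrt s-M_t=\mu v^2/2$ and $I=\int dE\,p^2\sigma$, where the integral covers only the energies which occur in the Galaxy. There $s\simeq M_t^2$. The integrand of Eq.~(\ref{yield}) is positive, and spin multiplicities or a fall in $g$ can only raise the yield. Hence
\be
Y_{ab}\geq\frac{cM_{pl}\,I}{2\pi^2(1+\delta_{ab})M_t^2}\,.
\label{i1}
\ee
The same integral controls the present rate. Let $\bar f(v)$ be the normalised distribution of relative velocities, averaged over directions, and let $f_{\max}$ be its largest value. Since $p=\mu v$ and $dE=\mu v\,dv$,
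\be
\sv=4\pi\int dv\,v^3\bar f\sigma=\frac{4\pi}{\mu^3}\int dE\,\bar f\,p^2\sigma\leq\frac{4\pi f_{\max}}{\mu^3}\,I\,.
\label{i2}
\ee
We eliminate $I$ and insert $n_an_b=\xi_a\xi_b\rho^2/(\mu M_t)$ to obtain
\be
\sveq\leq\frac{4\pi^3\,\xi_a\xi_b\,f_{\max}\,M_t^3}{cM_{pl}\,\mu^4}\,Y_{ab}\,.
\label{main}
\ee
This holds for every function $\sigma(E)$, under the assumptions of Section~\ref{relic}. The constant cannot be lowered. For spinless particles and constant $g$, equality is approached in both Eqs.~(\ref{i1}) and (\ref{i2}) by a narrow resonance placed where $\bar f$ is largest.

The pairs cannot outweigh the DM, so $M_tY_{ab}\leq\varepsilon_0$. If each species is Maxwellian with one dimensional dispersion $v_0$, then $f_{\max}=(4\pi v_0^2)^{-3/2}$ and
\be
\sveq\leq1.6\times10^{-28}\,\cms\ \xi_a\xi_b
\left(\frac{M_t}{80\ {\rm GeV}}\right)^2\left(\frac{\rm GeV}{\mu}\right)^4\left(\frac{160\ {\rm km/s}}{v_0}\right)^3 .
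\label{num}
\ee
For a single species $\mu=20$ GeV, and the bound is $1.0\times10^{-33}\,\cms$. This is seven orders of magnitude below Eq.~(\ref{target}), whatever resonant or Sommerfeld enhancement is present. For two species $\xi_a\xi_b\leq1/4$, and Eq.~(\ref{target}) requires
\be
\mu\lesssim0.23\ {\rm GeV}\,.
\ee
The two masses must therefore differ by a factor of more than 300. The hidden sector models \cite{Heikinheimo,Chatterjee} lie outside this argument, because their annihilation products do not belong to the SM plasma.

\section{Spontaneous decay of $\chi_2$}
\label{decay}
The mass hierarchy creates a new difficulty. If $\chi_2\chi_3\to{\rm SM}$ occurs, then so does $\chi_2\to\chi_3+{\rm SM}$. Decays of this type were studied in Ref.~\cite{Ghosh}.

Suppose that the product $S_2S_3$ couples to a scalar operator. Let $W(s)$ be the squared amplitude integrated over the phase space of SM states of invariant mass $\sqrt s$. The same function governs both processes:
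\be
\sigma v=\frac{W\big((M+m+E)^2\big)}{4Mm}\,,\qquad
\Gamma_0=\frac{1}{8\pi^2M}\int_m^{E_{\max}}\!dE_3\,p_3\,W(M^2+m^2-2ME_3)\,.
\label{cross}
\ee
Here $\Gamma_0$ is the spontaneous decay rate, $E_3$ and $p_3$ refer to the emitted $\chi_3$, and $E_{\max}=(M^2+m^2)/(2M)$. Let $\overline W$ be the average of $W$ with weight $p_3\,dE_3$, and let $\langle W\rangle$ be its average over Galactic collisions. For $m\ll M$ we have $\Gamma_0=M\overline W/(64\pi^2)$. Eq.~(\ref{eq}) then gives
\be
\sveq=\xi_2\xi_3\frac{M}{2m}\sv=\frac{8\pi^2\xi_3}{Mm^2}\,(\xi_2\Gamma_0)\,\frac{\langle W\rangle}{\overline W}\,.
\label{ratio}
\ee
For $m=7.1$ keV, Eqs.~(\ref{igrb}) and (\ref{target}) demand $\langle W\rangle/\overline W\gtrsim10^{33}/\xi_3$. A smooth amplitude, such as that from $H^\dagger HS_2S_3$, is thus ruled out. The function $W$ must be sharply peaked at threshold, which is why we introduced $X$.

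In our model
\be
W(s)=\frac{2y^2M^2\sqrt s\,\Gamma_X(s)}{(s-M_X^2)^2+M_X^2\Gamma_X^2}\,.
\label{W}
\ee
In the decay region $s<M^2$. The parton level width (\ref{GX}) grows with $s$, so $\sqrt s\,\Gamma_X(s)\leq M\Gamma_X$. Since $\delta>m$, we also have
\be
M_X^2-s=2M(E_3+\delta)+\delta^2-m^2\geq2M(E_3+m)\,.
\ee
It follows that
\be
\Gamma_0\leq\frac{y^2\Gamma_X}{16\pi^2}\,L\,,\qquad
L=\int_m^{E_{\max}}\frac{p_3\,dE_3}{(E_3+m)^2}=\ln\frac Mm-2\,\frac{M-m}{M+m}\,.
\label{G0}
\ee
To evaluate $L$ we set $E_3=m\cosh t$, which turns it into $\int_0^{\ln(M/m)}\tanh^2(t/2)\,dt$. For the benchmark $L=14.2$ and
\be
\xi_2\Gamma_0\leq2.4\times10^{-30}\ {\rm s}^{-1}\,\frac{\Gamma_X}{100\ {\rm s}^{-1}}\,.
\ee
This is 1700 times below the best fit rate of Ref.~\cite{BMR} and eight times below the stricter end of Eq.~(\ref{igrb}). That limit is met for every $\Gamma_X\leq800\ {\rm s}^{-1}$.

\section{$\gamma$-ray excess from the Galactic Centre}
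\label{gc}
Near threshold $s-M_X^2\simeq2M(E-E_R)$. Eqs.~(\ref{cross}) and (\ref{W}) give
\be
\sigma v=\frac{y^2}{8m}\,\frac{\Gamma_X}{(E-E_R)^2+\Gamma_X^2/4}\simeq\frac{\pi y^2}{4m}\,\delta(E-E_R)\,.
\label{BW}
\ee
The last step is accurate because $\Gamma_X/E_R=1.0\times10^{-11}$. The absorption rate is independent of $\Gamma_X$, whereas $\Gamma_0$ is proportional to it. A narrow $X$ therefore suppresses the spontaneous decay without reducing the signal.

Averaging over velocities and using Eq.~(\ref{ratio}), we find
\be
\sveq=\frac{\pi\,\xi_2\xi_3\,y^2M}{4\,m^3v_R^2}\,F\,,\qquad F=2\pi v_R^3\,\bar f(v_R)\,.
\label{signal}
\ee
We assume that both components trace the same halo and are locally Maxwellian with dispersion $v_0$. Then
\be
F=\frac{2}{\sqrt\pi}\,x^{3/2}e^{-x}\,,\qquad x=\frac{v_R^2}{4v_0^2}\,.
\label{F}
\ee
This function has its maximum 0.463 at $x=3/2$. Some values are given in Table~\ref{Ftab}.

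\begin{table}[h!]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$v_0$ (km/s)&50&100&130&160&200&500&1000\\
\hline
$F$&$8\times10^{-6}$&0.165&0.385&0.462&0.415&0.062&0.0087\\
\hline
\end{tabular}
\caption{The velocity factor for $v_R=400$ km/s.}
\label{Ftab}
\end{table}

Each $X$ decays almost at rest and, on Galactic scales, at the point where it is made. The photon flux is
\be
\frac{d\Phi_\gamma}{d\Omega\,dE_\gamma}=\frac{1}{2\pi M^2}\,\frac{dN_\gamma}{dE_\gamma}\int_{\rm l.o.s.}dl\,\rho^2\,\sveq\,.
\ee
The spectrum $dN_\gamma/dE_\gamma$ is identical to that of two 40 GeV particles annihilating through the Higgs portal, and is dominated by ${\rm b}\bar{\rm b}$.

The emission profile is $\rho^2F$. For an isotropic halo with $\rho\propto r^{-\gamma}$ and a flat rotation curve $v_c$, the Jeans equation gives $v_0=v_c/\sqrt\gamma$. With $v_c=230$ km/s, slopes between 1.3 and 3 correspond to $v_0\simeq130$--200 km/s. Over this whole range $0.385\leq F\leq0.463$, so the profile follows $\rho^2$ to within $\pm10\%$. Any region with a much smaller dispersion would be dimmer, as Table~\ref{Ftab} shows.

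Finally we fix the normalisation. For $v_0=160$ km/s and $v_R=400$ km/s, Eq.~(\ref{signal}) reproduces Eq.~(\ref{target}) when
\be
y=5.4\times10^{-16}\left(\frac{m}{7.1\ {\rm keV}}\right)^{3/2}\left(\frac{0.09}{\xi_2\xi_3}\right)^{1/2}.
\ee
The rate of absorption by a single $\chi_2$ is then $3.9\times10^{-28}\,{\rm s}^{-1}\times\rho/({\rm GeV\,cm^{-3}})$.

\section{Dwarf galaxies and other constraints}
\label{other}
For any target, let $\eta$ be the ratio of our signal to that of velocity independent annihilation with the same GC flux. We write $F_{\rm GC}=0.462$.

Consider first two particles bound to a halo whose escape speed is below 100 km/s. This covers dwarf spheroidal galaxies, small subhaloes and prompt cusps. The relative speed is below $v_R/2$, so $E\leq E_R/4$ and only the tail of Eq.~(\ref{BW}) contributes. For any velocity distribution,
\be
\eta_{\rm bound}\leq\frac{16}{9}\,\frac{\Gamma_X}{2\pi F_{\rm GC}E_R}<10^{-11}.
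\label{dw}
\ee

A larger signal arises because a dwarf moves through the Milky Way halo, whose local density we call $\rho_{\rm MW}$. Each component of the dwarf can react with the other component of the halo. In Eq.~(\ref{eq}) this replaces $\rho^2F$ by $2\rho_d\rho_{\rm MW}F_w$, where $\rho_d$ is the density of the dwarf. We show in Appendix~\ref{a2} that $F_w\leq0.83$ at every orbital speed, for a Maxwellian halo with dispersion of at least 100 km/s. In terms of $J=\int\rho_d^2\,dl\,d\Omega$ and $D=\int\rho_d\,dl\,d\Omega$,
\be
\eta_{\rm dwarf}\leq3.6\,\frac{\rho_{\rm MW}}{J/D}\,.
\label{wind}
\ee
For Draco $J/D\simeq2$--$3\ {\rm GeV\,cm^{-3}}$ \cite{JD} and $\rho_{\rm MW}\simeq4\times10^{-3}\ {\rm GeV\,cm^{-3}}$, so $\eta\lesssim0.007$. A nearby ultrafaint dwarf with $J/D=5\ {\rm GeV\,cm^{-3}}$ and $\rho_{\rm MW}=0.04\ {\rm GeV\,cm^{-3}}$ has $\eta\leq0.03$. The apparent cross section is then at most $4\times10^{-28}\,\cms$, twenty times below the limit of Ref.~\cite{Kim}. The residual emission follows the column density of the dwarf, which distinguishes it from ordinary annihilation.

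In a rich cluster most pairs are too fast. For $v_0=1000$ km/s, Table~\ref{Ftab} gives $\eta=0.019$ for the smooth halo. Prompt cusps give no boost, since their internal reactions obey Eq.~(\ref{dw}) and their reactions with the host are linear in their density. The limits of Ref.~\cite{cusps}, which rest on that boost, do not apply.

In the early Universe the $\chi_3$ particles pass through the resonance as they slow down. By then $\chi_2$ is practically at rest. From Eqs.~(\ref{Gin}) and (\ref{BW}), its absorption rate is
\be
\int\frac{d^3p}{(2\pi)^3}\,f_3\,\sigma v=\Gamma_{\rm in}\,f_3(q_R)\,,\qquad q_R=\frac{mv_R}{0.332\,T}=\frac{28.5\ {\rm eV}}{T}\,.
\ee
During radiation domination $t=t_1q_R^2$ with $t_1=1.6\times10^9$ s. By Eq.~(\ref{f3}), the fraction of $\chi_2$ destroyed is
\be
\int dt\,\Gamma_{\rm in}f_3(q_R)=\sqrt\pi\,N\,\Gamma_{\rm in}t_1\simeq2\times10^{-9}.
\ee
This confirms the survival assumed in Section~\ref{relic}. Since $\rho_{\rm DM}/\rho_\gamma=1.1\ {\rm eV}/T$, the energy released is about $10^{-10}$ of the photon energy, far below the spectral distortion limit of $6\times10^{-5}$ \cite{FIRAS}. The distribution (\ref{f3}) has $F=q_R^{5/2}e^{-q_R}/[2\Gamma(5/2)]$, which is below $10^{-9}$ for $T<1$ eV. Recombination is therefore unaffected.

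Laboratory signals are negligible. Higgs exchange gives the $\chi_2$--nucleon cross section
\be
\sigma_{SI}=\frac{\lambda_{12}^2f_N^2m_N^2\mu_N^2}{\pi M^2m_h^4}\simeq7\times10^{-64}\ {\rm cm}^2,
\ee
where $f_N\simeq0.3$ and $\mu_N$ is the $\chi_2$--nucleon reduced mass. The invisible branching ratio of the Higgs boson into $\chi_3\chi_3$ is $3\times10^{-15}$.

Limits drawn from the Milky Way halo itself apply much as they do to annihilation. The benchmark lies just below the antiproton limit $\sv<1.5\times10^{-26}\,\cms$ of Ref.~\cite{Kim}. The analysis of Ref.~\cite{DiMauro} is more restrictive, and allows hadronic explanations of the excess only for a diffusion halo smaller than 2 kpc. Our mechanism does not relieve that tension.

\section{3.55 keV X-ray line}
\label{xray}
In Refs.~\cite{BMR,Babu} the line comes from a vacuum expectation value of $S_3$. Here such a value would mix $\chi_2$ with $X$ and make it decay too fast. We use instead the pseudoscalar coupling of Ref.~\cite{ALP},
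\be
{\cal L}\supset\frac{g_\gamma}{4}\,S_3F_{\mu\nu}\tilde F^{\mu\nu}\,,\qquad
\Gamma_{\chi_3\to\gamma\gamma}=\frac{g_\gamma^2m^3}{64\pi}\,.
\ee
This operator respects the product of $\mathbb Z_2$ and CP. It is a total derivative for constant $S_3$ and does not shift the vacuum. The line lies at $m/2=3.55$ keV, and its flux is set by
\be
\xi_3\,\Gamma_{\chi_3\to\gamma\gamma}=2.7\times10^{-29}\ {\rm s}^{-1}\,\frac{\xi_3}{0.1}\left(\frac{g_\gamma}{10^{-17}\ {\rm GeV}^{-1}}\right)^2 .
\ee
The range $2.5\times10^{-29}$ to $2.5\times10^{-28}\ {\rm s}^{-1}$ adopted in Ref.~\cite{BMR} corresponds to $g_\gamma\simeq(1\text{--}3)\times10^{-17}\ {\rm GeV}^{-1}$.

However, observations of the Milky Way halo now exclude a decay line of the originally reported strength \cite{blank,XRISM}, and a reanalysis has questioned the original detections \cite{Dessert}. Our model does not evade these limits. Since $g_\gamma$ plays no part in the relic densities or the $\gamma$-ray signal, it can be lowered to satisfy them. The mass of 7.1 keV is likewise not essential. At fixed signal, $v_R$, $\xi_3$ and $\Gamma_X$, the bound (\ref{G0}) grows as $m^3L$ and stays below the stricter end of Eq.~(\ref{igrb}) up to $m\simeq14$ keV.

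\section{Conclusion}
\label{conclusion}
We have shown that DM made entirely by freeze-in can give the GC excess with the spectrum, strength and profile of an annihilation signal. By the bound (\ref{main}), a two body reaction into SM states can do so only if the two masses differ by a factor of more than 300. For a keV component, the crossing relation (\ref{ratio}) further requires an amplitude sharply peaked at threshold. The potential (\ref{V}) meets both conditions through $\chi_2\chi_3\to X\to{\rm b}\bar{\rm b}$.

Compared with Ref.~\cite{BMR}, the emission follows $\rho^2$, the lifetime limit from the isotropic background is satisfied and there are no domain walls. Compared with later nonthermal models \cite{pwave,Heikinheimo,Chatterjee}, no sizeable dark coupling is needed. Unlike in Refs.~\cite{pwave,dsphobic}, the signal is suppressed in clusters as well as in dwarfs.

The cost is one extra real field and the tuning $\delta\simeq m$. The antiproton and X-ray limits are unchanged. A detection of dwarf galaxies or clusters at the level expected from ordinary annihilation would rule out this explanation of the excess.

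\appendix
\section{Appendix}
\subsection{Vacuum and induced operators}
\label{a1}
Put $Q=S_2^2+X^2$. For $B=\lambda_{12}Q$, $\lambda_{13}S_3^2$ and $AX$ in turn, we use $\Phi B\geq-\kappa_1\Phi^2/4-B^2/\kappa_1$. For the cubic term we use
\be
|yMXS_2S_3|\leq\frac{m^2}{4}S_3^2+\frac{y^2M^2}{m^2}X^2S_2^2\leq\frac{m^2}{4}S_3^2+\frac{y^2M^2}{4m^2}Q^2 .
\ee
Eq.~(\ref{V}) then gives
\begin{eqnarray}
V&\geq&\frac{\kappa_1}{4}\Phi^2+\left(\frac{M^2}{2}-\frac{A^2}{\kappa_1}\right)Q+\frac{m^2}{4}S_3^2\nonumber\\
&&+\left(\frac{\kappa_2}{4}-\frac{\lambda_{12}^2}{\kappa_1}-\frac{y^2M^2}{4m^2}\right)Q^2
+\left(\frac{\kappa_3}{4}-\frac{\lambda_{13}^2}{\kappa_1}\right)S_3^4\,.
\end{eqnarray}
With $\kappa_1=0.129$ and the benchmark couplings, all coefficients are positive for $\kappa_2>4\times10^{-17}$ and $\kappa_3>3\times10^{-17}$. Hence $\Phi=S_2=X=S_3=0$, where $V=0$, is the global minimum at tree level.

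Some operators allowed by the $\mathbb Z_2$ were left out of Eq.~(\ref{V}). We take them to have their radiatively induced sizes, which we now estimate. The coefficient of $QS_3^2$ is of order $\lambda_{12}\lambda_{13}/(16\pi^2)\sim10^{-22}$. Terms such as $XS_2^2$ and $XS_3^2$ carry the factor $A$ times a portal coupling. The mixing term $S_2S_3$ needs both $A$ and $y$, and its coefficient is of order $yAv_h^2/M\sim3\times10^{-21}\ {\rm GeV}^2$. The resulting angle $\theta_{23}\sim4\times10^{-25}$ gives
\be
\Gamma_{\chi_2\to\gamma\gamma}\sim\theta_{23}^2(M/m)^3\,\Gamma_{\chi_3\to\gamma\gamma}<10^{-53}\ {\rm s}^{-1}.
\ee
It also induces $\Phi S_2S_3$ with coefficient of order $\lambda_{13}\theta_{23}\lesssim10^{-33}$. This is far below the contribution $yA/M\simeq5\times10^{-26}$ of $X$ exchange, which is included in Eq.~(\ref{G0}).

\subsection{Velocity factor for a moving dwarf}
\label{a2}
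Let the relative velocities be Gaussian, with one dimensional dispersion $w$ about an orbital velocity of magnitude $U$. Averaging over directions in Eq.~(\ref{signal}) gives
\be
F_w=\frac{v_R^2}{2\sqrt{2\pi}\,wU}\left[e^{-(v_R-U)^2/2w^2}-e^{-(v_R+U)^2/2w^2}\right].
\ee
For $U\to0$ and $w^2=2v_0^2$ this reduces to Eq.~(\ref{F}). For $w=100$ km/s and $v_R=400$ km/s, the second exponential is negligible near the maximum, which lies at the larger root of $U(v_R-U)=w^2$. This gives $U=373$ km/s and $F_w=0.825$. A Gaussian with larger $w$ is an average of Gaussians with $w=100$ km/s and different centres. Since $F_w$ is linear in the distribution, $F_w\leq0.83$ for all $U$ and all $w\geq100$ km/s.

\end{document}
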